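# Optimal Noise Detection with a Spectator Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the noise on a qubit switches between several profiles, a nearby spectator qubit can be measured to decide which gate calibration to use. Existing spectator protocols are heuristic or only conjectured to be optimal. We determine the best achievable performance. If switches occur with probability of order $\varepsilon$ per shot, the least possible excess gate infidelity is $(G+o(1))\,\varepsilon\log(1/\varepsilon)$, where $G$ is an explicit sum of inverse relative entropies. This holds for arbitrary noise statistics within a shot and arbitrary control constraints, with or without quantum memory. The limit is attained by a protocol that tolerates false alarms, confirms each alarm with a dedicated pulse, and is trained without labels. For random telegraph noise, the same idea lowers the decoherence prefactor from 1.254, which was conjectured to be optimal, to below 1.219 on the same hardware. One short-lived memory qubit gives 1.091, and the exact limit for short-lived memories is 1.

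## I. Introduction

A pulse optimized for one noise environment loses fidelity when that environment changes, and recalibration interrupts the computation. A spectator qubit avoids the interruption, because it senses the environment while the data qubit keeps working [1–3].

Youssry, Paz-Silva and Ferrie [1] formulated this as the detection of one of finitely many noise profiles. They train a graybox model for each profile and choose one pulse by a heuristic separation criterion. A neural network then classifies averaged measurements. The evidence is numerical, as it is for the later feature-space classifier of Wise *et al.* [4]. Ref. [1] names three open issues: training needs labelled data, the map from spectator noise to data noise must be given, and the effect of control limits on distinguishability is not quantified.

The sharpest spectator results concern a two-state fluctuator. Song *et al.* [5] and Tonekaboni *et al.* [6] found an adaptive protocol, MOAAAR, whose decoherence rate has prefactor $H^\star\approx1.254$. They conjectured that this is optimal, and it remains the benchmark in recent work [7].

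Related statistical problems are better understood. Khasminskii and Zeitouni [8] obtained the $\varepsilon\log(1/\varepsilon)$ error of the best filter for a rarely switching chain with passive classical observations. Pambukyan and Nersisyan [9] computed the penalty for window averaging. Choosing an experiment to confirm a provisional guess goes back to Chernoff [10]. Optimal detection of a single change is known for controlled classical sensing [11] and for quantum states and channels [12]; see also [13,14] for Hamiltonian changes.

In this paper we solve the detection problem of [1] to leading order, with a protocol and a matching lower bound. This extends the formula of [8] to controlled quantum probes and addresses the three issues above. We then disprove the conjecture of [5] and find the exact prefactor for protocols with short-lived quantum memory.

Section II defines the problem and Section III describes the protocols. Section IV states and proves the results, and Section V lists what remains open.

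## II. Problem Setting

As in [1], the spectator Hamiltonian is

$$
\hat H_S(t)=\tfrac12\Omega\sigma_z+\sum_{k\in\{x,y,z\}}\left(\tfrac12 f_k(t)+\beta_k(t)\right)\sigma_k .
$$

The pulse $f$ belongs to a set $\mathcal C$ that encodes all hardware limits. The noise $\beta$ follows one of $N$ profiles. Time is divided into slots, each long enough for one shot. Under profile $i$ and pulse $f$, a slot acts on the spectator as a channel $\Phi_i^f$. The noise need not be weak, Gaussian, or stationary within a slot.

The data qubit has a finite table of calibrations. Entry $a$ has average gate infidelity $\ell(i,a)\in[0,1]$ under profile $i$, with a unique best entry $a_i$. Let $Z_n$ be the profile in slot $n$, and let $\hat a_n$ be the entry chosen beforehand from the spectator record. The excess infidelity is

$$
R=\limsup_{T\to\infty}\frac1T\sum_{n=1}^T \mathbb E\left[\ell(Z_n,\hat a_n)-\ell(Z_n,a_{Z_n})\right].
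$$

Keeping the old entry after a switch $i\to j$ costs $r_{ij}=\ell(j,a_i)-\ell(j,a_j)$ per slot. If the entries are profile labels and $\ell$ is the 0–1 loss, then $R$ is the misclassification probability.

We consider two kinds of hardware. Below, $D$ denotes relative entropy, with natural logarithms.

**Plain spectator.** Each slot is an adaptively chosen experiment $e$, consisting of a preparation, a pulse and a measurement with finitely many outcomes. Its outcome distribution under profile $i$ is $p_i^e$. We set

$$
D_{ji}=\sup_e D(p_j^e\|p_i^e). \tag{1}
$$

**Memory-assisted spectator.** Between slots, any finite-outcome instrument may act on the spectator and a noiseless memory of any finite size. The record determines the next pulse. We set

$$
D_{ji}=\sup_{f\in\mathcal C}D^{\rm reg}(\Phi_j^f\|\Phi_i^f),\qquad
D^{\rm reg}(\Phi\|\Psi)=\sup_{m,\rho}\frac1m D\big(\Phi^{\otimes m}(\rho)\,\|\,\Psi^{\otimes m}(\rho)\big), \tag{2}
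$$

where $\rho$ may include a reference system.

### Noise assumptions

1. The profiles form a stationary irreducible Markov chain with distribution $\pi$. A switch $i\to j$ has probability $\varepsilon q_{ij}$ per slot.
2. The profile is constant during one slot. Given the profiles, different slots have independent noise.
3. Distinct profiles are distinguishable: $D_{ji}>0$ for $i\ne j$.

We write $\lambda=\log(1/\varepsilon)$ and study $\varepsilon\to0$.

### Telegraph noise

Two static detunings can be distinguished perfectly, so $D_{ji}=\infty$ and a finer analysis is needed. For this case we adopt the continuous-time model of [5,6]. A fluctuator $z(t)=\pm1$ switches at rates $\gamma_\uparrow$ and $\gamma_\downarrow$. Put $\gamma=\max(\gamma_\uparrow,\gamma_\downarrow)$. The mean switching rate is $\breve\gamma=2\gamma_\uparrow\gamma_\downarrow/(\gamma_\uparrow+\gamma_\downarrow)$.

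The data and spectator noise Hamiltonians are $\kappa z\sigma_z/2$ and $Kz\sigma_z/2$. The data qubit acquires the phase $\kappa X$, with $X=\int_0^Tz\,dt$. At time $T$ it is corrected using an estimate $\hat X$. Define

$$
V=\limsup_{T\to\infty}\frac{\mathbb E(X-\hat X)^2}{T},\qquad H=\frac{K^2V}{\breve\gamma}.
$$

To leading order in $\kappa$, the decoherence rate is $\kappa^2V/2=H\breve\gamma\kappa^2/(2K^2)$, so $H$ is the prefactor of [5]. We take $\kappa\to0$, then $T\to\infty$, then $\gamma/K\to0$. This lies within their regime $\kappa,T^{-1}\ll\gamma\ll K$.

A protocol has *memory time* $L$ if the spectator and any memory are measured out and re-prepared at intervals of at most $L$. These times may be adaptive, and any control or measurement is allowed in between. MOAAAR has $L\approx1.5/K$.

Our question is the following.

*How small can $R$ and $H$ be, and which protocols reach those values?*

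## III. Methods

### A. The proposed protocol

Noticing that something may have changed takes little evidence, while ruling out the old profile takes much more. The protocol separates these tasks, so no single pulse has to serve every pair of profiles.

Fix a finite *library* of experiments that distinguishes all pairs, and a small constant $\zeta>0$. Experiment $e$ has $n_e$ outcomes and occupies $m_e$ slots, with $m_e=1$ for a plain spectator. Stages I and II form the training phase. Stages III and IV form the testing phase.

#### Stage I: Characterization without labels

A table entry is tested by applying its gate to a random Pauli eigenstate of the data qubit and checking for the ideal output. The failure probability is $\ell(i,a)$. The data qubit is measured only in this stage.

A training frame repeats every library experiment and every table test $\lceil\lambda^2\rceil$ times, and returns the vector of observed frequencies. Collect frames for $\lceil\lambda/\varepsilon\rceil$ slots, and put $\eta=\lambda^{-1/4}$.

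Keep a vector if it is within $2\eta$ of the next one in the maximum norm. Group kept vectors that are within $6\eta$ of each other, and choose one representative per group. Each group is treated as a profile $i$. Its representative supplies estimates $\hat p_i^e$ and the entry with the lowest observed infidelity.

#### Stage II: Pulse selection

For each ordered pair and each experiment, define

$$
g^e_{ji}(y)=\log\frac{\hat p_j^e(y)+\zeta}{(\hat p_i^e(y)+\zeta)(1+\zeta n_e)},\qquad
\hat d_{ji}=\max_e\frac1{m_e}\sum_y\hat p_j^e(y)\,g^e_{ji}(y).
$$

Let $e_{ji}$ be a maximizer. This criterion replaces the sum of distances used in [1].

#### Stage III: Watching

The controller holds a label $i$ and uses the corresponding entry. A watch frame repeats each library experiment $\lceil\sqrt\lambda\rceil$ times and returns the profile nearest to the observed frequencies.

A *round* begins with two watch frames. If both return the same $j\neq i$, the round continues to Stage IV. Otherwise it ends.

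#### Stage IV: Confirmation

Repeat $e=e_{ji}$ exactly $\lceil(1+\zeta)\lambda/(m_e\hat d_{ji})\rceil$ times. Change the label to $j$ if the scores $g^e_{ji}$ sum to at least $\lambda$. In either case, start a new round.

### B. Protocols for telegraph noise

Both protocols hold a label $\hat z(t)=\pm1$. They use $\hat X=\int_0^T\hat z\,dt+\mu T$, where the constant $\mu$ removes the mean drift.

**Protocol A (no memory).** Put $\varphi=0.07$ and $u=\pi/2-2\varphi$.

- *Watch.* Prepare $|{+x}\rangle$, wait $u/K$, and measure $\sigma_y$. Repeat while the result equals $\hat z$.
- *Confirm.* After a disagreement, prepare $|{+x}\rangle$, wait $\pi/(2K)$, and measure $\sigma_y$. Set $\hat z$ to this result and return to watching.

Only the equatorial preparations and projective measurements of [5,6] are used.

**Protocol B ($m$ memory qubits).** This construction runs the arrival-time representation of Kiukas *et al.* [15] in reverse, building a detector from a chosen waiting-time amplitude.

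Choose a real, exponentially decaying function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. Require that $\psi$ and its derivatives span a complex space $\mathcal W\subset L^2$ of dimension $n=2^{m+1}$. Normalize and rescale time so that $\|\psi\|=1$ and $\|\psi'\|=K$.

Let $A=d/dt$ on $\mathcal W$, and define $|b\rangle$ by $\langle b|f\rangle=f(0)$. Integration by parts gives $A+A^\dagger=-|b\rangle\langle b|$. Therefore

$$
\hat H_1=i\left(A+\tfrac12|b\rangle\langle b|\right)
$$

is Hermitian. The vectors $e_0=\psi$ and $e_1=\hat H_1e_0/K=i\psi'/K$ are orthonormal. Identify $\mathcal W$ with the spectator and memory so that $e_0=|{+x}\rangle|0\rangle$ and $e_1=|{-x}\rangle|0\rangle$. Then $\sigma_ze_0=e_1$.

The protocol runs in slots of length $L$. For $\hat z=-1$, prepare $e_0$, apply the control $\hat H_1-K\sigma_z/2$, and continuously monitor the jump operator $|e_0\rangle\langle b|$. At a click, flip the label and idle until the slot ends. For $\hat z=+1$, conjugate all operations by $\sigma_x$.

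## IV. Analytical Results

Define

$$
G=\sum_{i\ne j}\frac{\pi_iq_{ij}\,r_{ij}}{D_{ji}}, \tag{3}
$$

where terms with $D_{ji}=\infty$ are zero. Define $G_{\rm lib}$ in the same way, using the best library rate $\max_eD(p_j^e\|p_i^e)/m_e$ in place of $D_{ji}$.

**Theorem 1.** *For either kind of hardware, the optimal excess infidelity is $(G+o(1))\,\varepsilon\lambda$. More precisely:*

*(a) Every protocol satisfies $R\ge(G-o(1))\,\varepsilon\lambda$, even if it knows the full model.*

*(b) Fix a library and $\delta>0$, and take $\zeta$ small enough. With probability tending to one, training produces a controller with $R\le(G_{\rm lib}+\delta)\,\varepsilon\lambda$. There are libraries with $G_{\rm lib}$ arbitrarily close to $G$.*

**Theorem 2.** *Let $\gamma/K\to0$ with $\gamma_\uparrow/\gamma_\downarrow$ fixed.*

*(a) Protocol A has $\lim H<1.219$. Hence MOAAAR is not optimal in its own model.*

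*(b) Letting $KL\to\infty$ afterwards, Protocol B attains $H=1.0909\ldots$ with one memory qubit. With $m$ memory qubits it attains $H=(2^{m+2}-1)/(2^{m+2}-3)$.*

*(c) Every protocol with $\gamma L\to0$ has $\liminf H\ge1$.*

*The infimum of the prefactor over protocols with $\gamma L\to0$ is therefore exactly 1.*

Subsections A and B prove Theorem 1(b), and Subsection C proves Theorem 1(a). Subsection D compares with batch classification. Subsection E proves Theorem 2.

### A. Training phase

Let $v_i$ be the expected frequency vector of a training frame under profile $i$. These vectors are distinct. The following three events each have probability tending to one.

1. Every switch-free frame is within $\eta$ of its $v_i$. By Hoeffding's inequality and a union bound, the failure probability is $O(\lambda\varepsilon^{-1}e^{-2\lambda^{3/2}})$.
2. No two switches lie within three frame lengths of each other. The failure probability is $O(\varepsilon\lambda^3)$.
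3. Every profile has a complete sojourn during training. This holds because the number of switches diverges in probability and the chain is irreducible.

On these events, at least one of any two consecutive frames is switch-free. Every kept vector is therefore within $3\eta$ of some $v_i$. Every profile also contributes a kept vector, since its sojourn contains two consecutive whole frames.

Once $12\eta$ is smaller than the separation of the $v_i$, the groups correspond exactly to the profiles. For small $\varepsilon$, the selected entries are the true $a_i$, and $|\hat p_i^e-p_i^e|\le3\eta\le\zeta$. We condition on this outcome from now on.

Letting $\varepsilon\to0$ and then $\zeta\to0$, the number $\hat d_{ji}$ tends to the best library rate, whether finite or infinite. In particular, it is positive for small $\zeta$ and $\varepsilon$.

For a plain spectator, a library approaching all the suprema in (1) needs only one experiment per ordered pair. With memory, choose $f$, $m$ and $\rho$ nearly attaining (2), and swap the $m$ input qubits through the spectator in turn. Joint measurements on many copies attain the quantum relative entropy per copy [16]. Thus $G_{\rm lib}$ can approach $G$ in both cases.

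### B. Testing phase

We first record three estimates for switch-free operation.

By Hoeffding's inequality, a watch frame returns the wrong profile with probability at most $\alpha=O(e^{-c\sqrt\lambda})$, for some $c>0$.

Since $p_i^e\le\hat p_i^e+\zeta$, we have $\mathbb E_i\exp(g^e_{ji})\le1$. By Markov's inequality, confirmation under the old profile $i$ succeeds with probability at most $e^{-\lambda}=\varepsilon$.

Under $j$, the total score has mean at least $(1+\zeta-o(1))\lambda$ and variance $O(\lambda)$. Confirmation then succeeds with probability $1-o(1)$.

Call a round *aligned* if its initial label equals the profile of the preceding slot. An *episode* begins when a switch or a false confirmation occurs in an aligned round. It ends at the next aligned start. Apart from an initial transient, all excess infidelity arises in episodes.

A round lasts $O(\lambda)$ slots, so it contains a switch with probability $O(\varepsilon\lambda)$. By the estimates above, the round following any round is aligned with probability $1-o(1)$. From any point of an episode, its expected remaining length is therefore $O(\lambda)$.

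Episodes begin in one of three ways.

1. *A false confirmation occurs without a switch.* The probability is at most $\alpha\varepsilon$ per round.
2. *A switch follows an erroneous switch-free frame in the same round.* This includes every episode that starts with a switch during confirmation. The probability is $O(\alpha\varepsilon\lambda)$ per round.
3. *A switch $i\to j$ occurs during the watch frames, with no earlier error in that round.* The rate is at most $\varepsilon\pi_iq_{ij}$ per slot.

There is at most one round per slot. The first two types thus contribute $O(\alpha\varepsilon\lambda^2)=o(\varepsilon\lambda)$ to $R$.

Consider the third type. With conditional probability $1-o(1)$, there is no further switch in this round or the next, the frames wholly after the switch return $j$, and a confirmation of $j$ succeeds.

If the switch is in the first frame, the second returns $j$, so only $j$ can be sent for confirmation. If it is in the second frame, the first returned $i$, so nothing is sent. In both cases the label stays $i$ until it becomes $j$, within four frames and one confirmation. The cost is at most

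$$
r_{ij}\left[(1+\zeta)\lambda/\hat d_{ji}+O(\sqrt\lambda)\right].
$$

The complementary event adds $o(1)\cdot O(\lambda)$ in expectation. Summing over switches gives

$$
R\le\varepsilon\lambda\left[(1+\zeta)\sum_{i\ne j}\frac{\pi_iq_{ij}r_{ij}}{\hat d_{ji}}+o(1)\right].
$$

Taking $\zeta$ small proves Theorem 1(b). ∎

### C. The lower bound

We use the chain rule of Fang, Fawzi, Renner and Sutter [17]. For finite-dimensional channels and states that may include a reference,

$$
D(\Phi(\rho)\|\Psi(\omega))\le D(\rho\|\omega)+D^{\rm reg}(\Phi\|\Psi). \tag{4}
$$

The following consequence is of the kind used in sequential channel discrimination [18].

**Lemma 1.** *Run a protocol from a common initial state under constant profile $j$ or $i$. Stop it after $\tau$ slots, where $\tau$ is a bounded stopping time of the record. Any event $E$ determined by then satisfies*

$$
P_j(E)\log\frac1{P_i(E)}-\log2\le D_{ji}\,\mathbb E_j\tau .
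$$

*Proof.* Freeze the apparatus once it stops. Before each slot, its two possible states are block diagonal in the record $y$. Their relative entropy is

$$
D(P_j\|P_i)+\sum_yP_j(y)D(\rho_y\|\omega_y).
$$

A slot increases each unstopped $D(\rho_y\|\omega_y)$ by at most $D_{ji}$. This follows from (4), or from the classical chain rule for a plain spectator. Instruments cannot increase relative entropy.

The final relative entropy is thus at most $D_{ji}\sum_{k\ge0}P_j(\tau>k)=D_{ji}\mathbb E_j\tau$. By data processing it is at least the binary relative entropy of $E$, which is at least the left side of the claim. ∎

*Proof of Theorem 1(a).* We may assume $R=O(\varepsilon\lambda)$. Put $W=\lceil\lambda^2\rceil$, and take $T$ so large that the expected total excess is at most $T(R+\varepsilon)$.

Choose $n$ uniformly from $\{1,\dots,T-W\}$ and condition on $Z_n=i$. Let $P_j$ describe the protocol when the next $W$ profiles all equal $j$, and define $P_i$ likewise. By the Markov property, the apparatus has the same state after slot $n$ in both cases.

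Let $\tau$ be the number of subsequent slots before an entry other than $a_i$ is first used, capped at $W$. Entries are chosen before their slots, so $\tau$ is a stopping time.

Under $P_i$, the event $\tau<W$ means that the window contains a suboptimal entry. Such an entry costs at least a fixed positive amount, and each slot belongs to at most $W$ windows. A window with constant profile $i$ has probability $\pi_i(1-o(1))$. Hence

$$
P_i(\tau<W)=O\big(W(R+\varepsilon)\big)=O(\varepsilon\lambda^3).
$$

Also $P_j(\tau<W)\ge1-\mathbb E_j\tau/W$. Lemma 1 now yields

$$
\left(D_{ji}+\lambda/W\right)\mathbb E_j\tau\ge\lambda-O(\log\lambda).
$$

For finite $D_{ji}$, this gives $\mathbb E_j\tau\ge(1-o(1))\lambda/D_{ji}$.

A switch $i\to j$ after slot $n$, followed by $W$ slots in $j$, has probability $\varepsilon\pi_iq_{ij}(1-o(1))$. It costs at least $r_{ij}\tau$. Windows following different switches lie in different sojourns, so these costs add. Dividing by $T$ gives $R+\varepsilon\ge(G-o(1))\varepsilon\lambda$. ∎

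### D. Comparison with batch classification

We model the testing phase of [1] as a *batch protocol*. It repeats one fixed experiment $n$ times, classifies the outcome frequencies, and holds that label during the next batch. The experiment may include a recorded random choice of measurement setting.

**Proposition 1.** *For two profiles and the 0–1 loss, every batch protocol has $R\ge(2G-o(1))\,\varepsilon\lambda$. Here $G$ is the plain-spectator constant, and the classifier and batch size are arbitrary.*

*Proof.* Assume $G>0$ and $R=O(\varepsilon\lambda)$, since otherwise there is nothing to show. Then $n\le\lambda^2$. Indeed, for larger $n$, at least half the slots use a label more than about $\lambda^2/2$ slots old, which forces $R=\Omega(\varepsilon\lambda^2)$.

Let $I=\max_{0\le s\le1}\left[-\log\sum_y p_1(y)^{1-s}p_2(y)^s\right]$ be the Chernoff information of the experiment. The least error probability for $n$ samples is $e^{-n(I+o(1))}$ [19]. Switch-free batches therefore force $n\ge(1-o(1))\lambda/I$.

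We now use the pairing argument of [9]. Let $\chi(k)$ be the probability of output 2 when $k$ shots come from profile 2 and the rest from profile 1. A switch $1\to2$ with $k$ shots left in the batch costs $k+n(1-\chi(k))$ wrong slots. The opposite switch costs $k+n\chi(n-k)$.

Averaged over $k=1,\dots,n$, these costs sum to at least $2n$. Wrong initial labels and nearby switches have probability $o(1)$. With $\nu=\pi_1q_{12}=\pi_2q_{21}$, we obtain $R\ge(2-o(1))\nu\varepsilon\lambda/I$.

Finally, Jensen's inequality gives $I\le\max_s\min\{sD_{12},(1-s)D_{21}\}$. Thus $\nu/I\ge\nu(1/D_{12}+1/D_{21})=G$. ∎

### E. Telegraph noise

Set $K=1$ until the proof of part (c). Call a slot start *settled* if $\hat z=z$ and, in Protocol A, the slot is a watch slot. We will check three properties for each protocol.

- (i) From a settled start, the label cannot flip before $z$ switches.
- (ii) From any slot start, if $z$ stays constant, one of the next two starts is settled with probability at least some $c>0$.
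- (iii) After the first switch following a settled start, if $z$ does not switch again, the label flips exactly once before the next settled start. As $\gamma\to0$, the delay of this flip converges in law to a variable $\Delta$, the same for both directions.

**Lemma 2.** *These properties imply $H\to4\operatorname{Var}\Delta$.*

*Proof.* Define a *passage* to run from a settled start to the first settled start after the next switch. By (i), no error accumulates before that switch. By (ii), the remaining duration has an exponential tail, uniformly for small $\gamma$.

A second switch therefore occurs within the passage with probability $O(\gamma)$. Otherwise the passage ends with the opposite sign of $z$. Its error $\int(z-\hat z)\,dt$ is then $\mp2$ times the delay, according to the initial sign.

Group passages into cycles that begin with $z=+1$. The cycles are independent and identically distributed. Each contains two passages with probability $1-O(\gamma)$, and the number of passages has a geometric tail.

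Let $\xi$ and $\Lambda$ be the error and length of a cycle. Then $\xi$ converges in law to $2(\Delta'-\Delta)$, with $\Delta'$ an independent copy of $\Delta$. The tail bounds give convergence of moments, so

$$
\mathbb E\xi\to0,\qquad \mathbb E\xi^2\to8\operatorname{Var}\Delta,\qquad
\mathbb E\Lambda=\frac{2+o(1)}{\breve\gamma},\qquad \mathbb E\Lambda^2=O(\gamma^{-2}).
$$

Choose $\mu=\mathbb E\xi/\mathbb E\Lambda$. The variance theorem for regenerative processes with finite second moments [20] gives $V=\mathbb E(\xi-\mu\Lambda)^2/\mathbb E\Lambda$. Since $\mu^2\mathbb E\Lambda^2\to0$, we get $V/\breve\gamma\to4\operatorname{Var}\Delta$. ∎

#### Proof of Theorem 2(a)

Suppose $z\neq\hat z$ for a total time $x$ within a slot. A watch slot then disagrees with the label with probability $\sin^2(x+\varphi)$. A confirmation slot does so with probability $\sin^2x$.

Confirmation is thus exact when $z$ is constant. For a watch slot with constant $z$, a false alarm and a missed alarm each have probability $p=\sin^2\varphi$. Properties (i) and (ii) follow.

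Before the switch, each watch slot is followed by a confirmation with probability $p$. The mean length of this pattern is $M=u+p\pi/2$. As $\gamma\to0$, the exponentially distributed switch time samples the pattern in proportion to duration. Its position has density $1/M$ within a watch slot and $p/M$ within a confirmation slot.

Let $x$ be the time from the switch to the end of its slot, and $y$ the time from the start of that slot to the switch. Let $J$ count missed alarms in later watch slots, so $P(J=k)=(1-p)p^k$. The following cases establish (iii).

| Slot containing the switch | Result of that slot | $\Delta-u-\pi/2$ | Density times $M$ |
|---|---|---|---|
| Watch | Disagrees | $-y$ | $\cos^2(y+\varphi)$ on $[0,u]$ |
| Watch | Agrees | $x+Ju$ | $\cos^2(x+\varphi)$ on $[0,u]$ |
| Confirmation | Disagrees | $-(u+y)$ | $p\cos^2y$ on $[0,\pi/2]$ |
| Confirmation | Agrees | $x+Ju$ | $p\cos^2x$ on $[0,\pi/2]$ |

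The Appendix evaluates the second moments in closed form. At $\varphi=0.07$,

$$
4\operatorname{Var}\Delta\le4\,\mathbb E(\Delta-u-\pi/2)^2<\frac{4\times0.4381}{1.4384}<1.219 .
$$

Lemma 2 completes the proof. ∎

As a check on the normalization, apply Lemma 2 to the protocols of [5], which have a fixed waiting time $\Theta$. There $x$ is uniform on $[0,\Theta]$, and $\Delta=x$ with probability $\sin^2x$. Otherwise $\Delta=x+\Theta J'$, where $J'\ge1$ is geometric with success probability $\sin^2\Theta$. This gives

$$
4\operatorname{Var}\Delta=3\Theta^2\csc^4\Theta-\left[2\Theta(\Theta-\cot\Theta)+1\right]\csc^2\Theta+\tfrac13\Theta^2-1 .
$$

This is exactly the expression derived in [5], whose minimum is 1.254.

#### Proof of Theorem 2(b)

By symmetry take $\hat z=-1$. While $z=-1$, the total Hamiltonian is $\hat H_1-K\sigma_z$, which annihilates $e_0$. Also $\langle b|e_0\rangle=\psi(0)=0$. The state remains $e_0$ and no click occurs, proving (i).

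When $z=+1$, the total Hamiltonian is $\hat H_1$. The no-click generator is

$$
-i\hat H_1-\tfrac12|b\rangle\langle b|=A.
$$

After time $t$, the unnormalized state is $\psi(\,\cdot+t)$. The waiting time $w$ to a click therefore has density $\psi(t)^2$. This proves (ii).

The switch becomes uniformly distributed within its slot as $\gamma\to0$, and the wait restarts at each slot boundary. This proves (iii). We have $\Delta=w$ unless a boundary intervenes, which has probability at most $\mathbb Ew/L$. In all cases $\Delta$ is at most the sum of the successive waits, so its moments stay bounded as $L\to\infty$. Thus $\operatorname{Var}\Delta\to\operatorname{Var}w$, and

$$
H\to4\,\frac{\|\psi'\|^2}{\|\psi\|^2}\operatorname{Var}w . \tag{5}
$$

This expression is unchanged by rescaling time.

Take $\psi\propto t^{n-1}e^{-t}$, whose derivatives span $n$ dimensions. Then $w$ is Gamma distributed with variance $(2n-1)/4$, and $\|\psi'\|^2/\|\psi\|^2=1/(2n-3)$. Equation (5) equals $(2n-1)/(2n-3)$, as claimed for $n=2^{m+1}$.

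For one memory qubit, take instead $\psi\propto e^{-3t/2}\sin^3t$. This is a combination of four exponentials, so $n=4$. Put $F_k(s)=\int_0^\infty e^{-st}\sin^kt\,dt$. Then

$$
F_6(s)=\frac{720}{s(s^2+4)(s^2+16)(s^2+36)},\qquad \frac{F_4(s)}{F_6(s)}=\frac{s^2+36}{30}.
$$

Integration by parts gives $\|\psi'\|^2/\|\psi\|^2=9\left(F_4(3)/F_6(3)-1\right)-9/4=9/4$. Moreover, $\operatorname{Var}w=(\log F_6)''(3)$. Equation (5) becomes

$$
9\left(\frac19+\frac{10}{169}-\frac{14}{625}-\frac{2}{75}\right)=1.0909\ldots\qquad∎
$$

#### Proof of Theorem 2(c)

We use the integration by parts behind the van Trees inequality [21]. Put $h=L+(K\gamma)^{-1/2}$, and divide time into cells of length $T_c=(h/\gamma)^{1/2}$. Then

$$
Kh\to\infty,\qquad h/T_c\to0,\qquad\gamma T_c\to0 .
$$

Call a cell *good* if it contains exactly one switch. Reveal which cells are good, the values of $z$ at all cell boundaries, and the path outside the good cells. This can only help the estimator.

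Conditionally, the $n$ remaining switch times $t_k$ are independent. Their densities $w_k$ are proportional to $e^{\pm(\gamma_\uparrow-\gamma_\downarrow)t}$ on their cells. Also

$$
X=\text{const}+2\sum_ks_kt_k
$$

with known signs $s_k$.

On each cell, define a weight $v$ that vanishes for the first $L$ time units. It then rises linearly to 1 over a time $h$, stays at 1, and falls to 0 over the last $h$. Thus

$$
\mathbb Ev(t_k)\ge\bar v:=1-e^{\gamma T_c}(L+2h)/T_c\to1 .
$$

Let $P(Y|\mathbf t)$ be the probability of the record, and write $\partial_k=\partial/\partial t_k$. Define $S=S_0+S_1$, where

$$
S_0=\sum_ks_k\frac{(vw_k)'(t_k)}{w_k(t_k)},\qquad
S_1=\sum_ks_kv(t_k)\,\partial_k\log P(Y|\mathbf t).
$$

Since $v$ vanishes at cell boundaries, integration by parts gives

$$
\mathbb E[(\hat X-X)S]=2\sum_k\mathbb Ev(t_k)\ge2n\bar v. \tag{6}
$$

The terms of $S_0$ are independent, have mean zero, and are bounded by $h^{-1}+\gamma$. The sum $S_1$ has mean zero given $\mathbf t$, so it is uncorrelated with $S_0$.

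To bound $S_1$, split the record at the first re-preparation in each cell. This occurs within $L$ of the cell's start. Only classical information passes between the resulting blocks. Wherever $v(t_k)\ne0$, the time $t_k$ therefore affects the conditional law of just one block, and different $k$ affect different blocks. Given $\mathbf t$, the terms of $S_1$ are martingale differences.

Purify the operations within one block. Differentiating its final state with respect to $t_k$ inserts $\pm iK\sigma_z$ at that time, so the derivative has norm $K$. The Fisher information of any measurement is at most four times this squared norm [22]. Each term of $S_1$ thus has variance at most $4K^2$, and

$$
\mathbb ES^2\le n\left[4K^2+(h^{-1}+\gamma)^2\right].
$$

Apply the Cauchy–Schwarz inequality to (6), and average over the revealed information. A cell is good with probability at least $\breve\gamma T_ce^{-\gamma T_c}$, so

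$$
H\ge\frac{4K^2\,\bar v^2e^{-\gamma T_c}}{4K^2+(h^{-1}+\gamma)^2}\to1 .\qquad∎
$$

### F. Discussion

Equation (3) gives the exact leading-order trade-off between control and detection. Amplitude and bandwidth limits on the spectator enter only through the numbers $D_{ji}$. Each switch is detected at the best rate for its own pair of profiles, so a difficult pair does not slow the others.

This also clarifies the confusions reported in [1] for similar spectra and for weak pulses. If any allowed experiment distinguishes such a pair, the error probability still vanishes as $\varepsilon\to0$. Its size is set by (3).

Protocol A shows why MOAAAR is not optimal. Shortening the wait below $\pi/(2K)$ locates a switch more precisely, but makes the outcome ambiguous. MOAAAR places all of this ambiguity in missed alarms, which have probability $\sin^22\varphi$ at waiting time $u/K$. Protocol A has two errors of probability $\sin^2\varphi$ each, and confirmation removes the false alarms. It uses two waiting times, so it lies outside the fixed-waiting-time family searched numerically in [5,6].

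For Protocol B, the fact that (5) is at least 1 is the arrival-time uncertainty relation of [15]. Theorem 2(c) establishes the bound for repeated switches and general adaptive protocols, including those that raise false alarms.

## V. Conclusion

We have determined the least excess gate infidelity achievable with a spectator under rarely switching noise. The protocol attaining it needs no labels, no prior knowledge of the number of profiles, and no given map between spectator and data noise. For two profiles, it lowers the asymptotic error of batch classification by a factor of at least two. For telegraph noise, we have disproved the conjectured optimality of the prefactor 1.254 and shown that the limit with short-lived quantum memory is 1.

The results are analytical and asymptotic, and no simulations were performed. The corrections in Theorem 1 decay slowly, so the frame lengths would need tuning on a real device. That theorem also assumes independent noise between shots, given the profile. Theorem 2 assumes ideal operations and says nothing about memories that stay coherent over many switches. Finally, for projective measurements without memory, the optimal prefactor is now confined to $[1,1.219]$ when $\gamma L\to0$, but its exact value remains open.

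## Appendix: Moments for Protocol A

Let $A_k=\int_0^ux^k\cos^2(x+\varphi)\,dx$ and $B_k=\int_0^{\pi/2}x^k\cos^2x\,dx$. Using $u=\pi/2-2\varphi$,

$$
A_0=\frac u2,\qquad A_1=\frac{u^2+u\sin2\varphi-\cos2\varphi}{4},\qquad
A_2=\frac{u^3}6+\frac{u^2\sin2\varphi-u\cos2\varphi}{4},
$$

$$
B_0=\frac\pi4,\qquad B_1=\frac{\pi^2}{16}-\frac14,\qquad B_2=\frac{\pi^3}{48}-\frac\pi8 .
$$

The moments of $J$ are $j_1=p/(1-p)$ and $j_2=p(1+p)/(1-p)^2$. At $\varphi=0.07$,

$$
u\approx1.430796,\qquad p\approx0.004892,\qquad j_1\approx0.004916,\qquad j_2\approx0.004964,
$$

$$
(A_0,A_1,A_2)\approx(0.715398,\ 0.314155,\ 0.205401),
$$

$$
(B_0,B_1,B_2)\approx(0.785398,\ 0.366850,\ 0.253265).
$$

The four rows of the table contribute the following amounts to $M\,\mathbb E(\Delta-u-\pi/2)^2$:

$$
\begin{aligned}
A_2&\approx0.20540,\\
A_2+2uj_1A_1+u^2j_2A_0&\approx0.21709,\\
p\,(B_2+2uB_1+u^2B_0)&\approx0.01424,\\
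p\,(B_2+2uj_1B_1+u^2j_2B_0)&\approx0.00130.
\end{aligned}
$$

Their sum is below $0.4381$, and $M\approx1.43848>1.4384$.
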